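# Exact determination of the extremal Ricci directions of nilpotent Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cairns, Hinić Galić and Nikolayevsky found the closures of the sets of directions in a nilpotent Lie algebra that maximise or minimise the Ricci curvature for some inner product. We determine the sets themselves, for every nilpotent Lie algebra, and decide when the extremal eigenvalue can be made simple. The method also applies without nilpotency. For example, every line in a real simple Lie algebra of dimension greater than three is the top Ricci eigenspace of one inner product and the bottom Ricci eigenspace of another.

## 1. Introduction

Let $\mathfrak g$ be a finite-dimensional real Lie algebra with centre $\mathfrak z$ and derived algebra $\mathfrak g'$. An inner product $q$ on $\mathfrak g$ defines a left-invariant metric, with Ricci form $\operatorname{Ric}$ and Ricci operator $\operatorname{ric}=\operatorname{ric}_q$.

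A nonzero vector is *Ricci-maximal* if, for some $q$, it is an eigenvector for the largest eigenvalue of $\operatorname{ric}_q$. It is *strictly* Ricci-maximal if $q$ can be chosen so that this eigenvalue is also simple. *Ricci-minimal* and *strictly Ricci-minimal* vectors are defined in the same way. Let $M,m\subset\mathbb P\mathfrak g$ be the sets of Ricci-maximal and Ricci-minimal lines. If $\mathfrak g$ is abelian, both equal $\mathbb P\mathfrak g$.

For nonabelian nilpotent $\mathfrak g$, put
$$
\mathfrak k=\begin{cases}
\mathfrak g'&\text{if $\mathfrak g$ is two-step nilpotent},\\
\mathfrak a&\text{if $\mathfrak g$ is not two-step and has an abelian ideal $\mathfrak a$ of codimension one},\\
\mathfrak g&\text{otherwise}.
\end{cases}
$$
The ideal $\mathfrak a$ is unique, since the intersection of two such ideals would be central and contain $\mathfrak g'$.

### Previous results

Milnor [6] showed that the Ricci curvature of every inner product on a nonabelian nilpotent Lie algebra takes both signs. Following work of Djiadeu Ngaha, Boucetta and Wouafo Kamga [4], Arroyo and Lafuente [1] determined all possible Ricci signatures. On the position of the extremal eigenvectors, the best result known to me is the following.

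**Theorem (Cairns–Hinić Galić–Nikolayevsky [3, Theorem 2]).** *If $\mathfrak g$ is nonabelian and nilpotent, then $\overline M=\mathbb P\mathfrak k$ and $\overline m=\mathbb P\mathfrak g$.*

The proof works mainly with limits of eigenvectors along divergent families of metrics. The theorem does not decide whether a given line in these closures is attained.

### New results

**Theorem A.** *Let $\mathfrak g$ be nonabelian and nilpotent, and let $X\neq0$. The following are equivalent.*

1. *$X$ is strictly Ricci-maximal.*
2. *$X$ is Ricci-maximal.*
3. *For some inner product, $X$ is a Ricci eigenvector with positive eigenvalue.*
4. *$X\in\mathfrak k$ and $X\notin\mathfrak z\setminus\mathfrak g'$.*

*Thus $M=\mathbb P\mathfrak k\setminus(\mathbb P\mathfrak z\setminus\mathbb P\mathfrak g')$. In particular, $M=\mathbb P\mathfrak k$ whenever $\mathfrak g$ has no abelian direct factor.*

**Theorem B.** *Let $\mathfrak g$ be nonabelian and nilpotent. A nonzero vector $X$ is Ricci-minimal if and only if either*

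1. *$\operatorname{rk}\operatorname{ad}_X\ge2$, or*
2. *$\operatorname{rk}\operatorname{ad}_X=1$ and there is $Y$ with $\operatorname{rk}\operatorname{ad}_Y=1$ and $[X,Y]\ne0$.*

*It is strictly Ricci-minimal exactly in the first case.*

Taking closures recovers the theorem of [3], which our proofs do not use. For arbitrary Lie algebras we obtain sufficient conditions.

**Theorem C.** *Let $\mathfrak g$ be any real Lie algebra and let $X\ne0$.*

**(a)** *Let $A$ be the operator induced by $\operatorname{ad}_X$ on $\mathfrak g/\mathbb RX$. If $\dim\mathfrak g\ge4$ and $\operatorname{rk}(A-cI)\ge2$ for all $c\in\mathbb R$, then $X$ is strictly Ricci-minimal.*

**(b)** *Suppose some two elements of $\mathfrak g$ generate a subalgebra of dimension at least four. If, for some $u,v$,*
$$X,\ u,\ v,\ [u,v],\ [X,u],\ [X,v]\quad\text{are linearly independent},\tag{1}$$
*then $X$ is both strictly Ricci-maximal and strictly Ricci-minimal.*

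**Theorem D.** *If $\mathfrak g$ is not solvable and $\dim\mathfrak g\ge6$, then all vectors in a nonempty Zariski open set are both strictly Ricci-maximal and strictly Ricci-minimal. If $\mathfrak g$ is simple and $\dim\mathfrak g>3$, this holds for every nonzero vector.*

We degenerate the bracket while keeping the line $\mathbb RX$ fixed, until we reach one of three explicit models. In each model the eigenvector equation has a transverse solution, and the implicit function theorem gives an exact solution on $\mathfrak g$.

Transferring curvature properties along degenerations goes back to Milnor [6] and is central to [3]. Formula (4) below is a case of Lauret's moment map description of the Ricci operator [5]. Arroyo and Lafuente [1] combined critical points of the norm of the bracket along non-reductive groups with an implicit function argument to study signatures. We use that combination for eigenvectors.

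## 2. Preliminaries

"Generic" means "in a nonempty Zariski open set". For linear maps, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert–Schmidt norm and inner product. We use the following standard facts about a nilpotent Lie algebra $\mathfrak g$.

- **(N1)** If $[Y,U]\in\mathbb RU$, then $[Y,U]=0$. Hence $U\notin[U,\mathfrak g]$ for $U\ne0$.
- **(N2)** Vectors spanning $\mathfrak g/\mathfrak g'$ generate $\mathfrak g$. So $\dim\mathfrak g/\mathfrak g'\ge2$ if $\mathfrak g$ is nonabelian. Subalgebras of codimension one are ideals.
- **(N3)** If $w=[u,v]\ne0$ and $\mathfrak h$ is generated by $u,v$, then $u,v,w$ are independent modulo $[\mathfrak h,\mathfrak h']$. So if $[u,w]\ne0$, the vectors $u,v,w,[u,w]$ are independent.
- **(N4)** If $[\mathfrak g,\mathfrak g']\ne0$, then $[u,[u,v]]\ne0$ for generic $u,v$. (Otherwise $[a,[b,c]]$ is alternating, and vanishes by the Jacobi identity.)

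For nilpotent $\mathfrak g$ with orthonormal basis $e_i$,
$$2\operatorname{Ric}(X,Y)=\sum_{i<j}\langle[e_i,e_j],X\rangle\langle[e_i,e_j],Y\rangle-\langle\operatorname{ad}_X,\operatorname{ad}_Y\rangle.\tag{2}$$
In particular,
$$2\operatorname{ric}X=\sum_{i<j}\langle[e_i,e_j],X\rangle[e_i,e_j]\in\mathfrak g'\qquad\text{for }X\in\mathfrak z.\tag{3}$$
The Ricci form is nonpositive on $(\mathfrak g')^\perp$, nonnegative on $\mathfrak z$, and positive definite on $\mathfrak z\cap\mathfrak g'$. Its trace is $-\frac12\sum_{i<j}|[e_i,e_j]|^2$. So for nonabelian $\mathfrak g$ the largest eigenvalue is positive and the smallest is negative.

**Lemma 1.** *Let $\mathfrak g$ be nilpotent and $\operatorname{rk}\operatorname{ad}_X=1$. Then $\ker\operatorname{ad}_X$ contains $\mathfrak g'$, and it contains $\operatorname{ric}_qX$ for every $q$.*

*Proof.* Write $[X,U]=\theta(U)Z$. The Jacobi identity gives
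$$\theta([U,V])Z=\theta(U)[Z,V]+\theta(V)[U,Z]\in[Z,\mathfrak g],$$
so $\theta(\mathfrak g')=0$ by (N1). Let $Y$ be a unit normal to $\ker\theta$. Then $Y\perp\mathfrak g'$, and (2) gives $2\operatorname{Ric}(X,Y)=-\langle[X,Y],[Y,Y]\rangle=0$. ∎

## 3. Stable pairs and degenerations

We consider pairs $(\mathfrak g,X)$ of two kinds.

- $\operatorname{rk}\operatorname{ad}_X\ge2$. Put $K=\mathfrak g$.
- $\mathfrak g$ is nilpotent and $\operatorname{rk}\operatorname{ad}_X=1$. Put $K=\ker\operatorname{ad}_X$.

By Lemma 1, in both cases the map
$$\Phi(q)=\operatorname{ric}_qX\bmod\mathbb RX$$
takes values in $K/\mathbb RX$. Call the pair *max-stable* if there is $q$ such that $\mathbb RX$ is the eigenspace of the largest eigenvalue of $\operatorname{ric}_q$ and $d\Phi_q$ maps onto $K/\mathbb RX$. Define *min-stable* in the same way, using the smallest eigenvalue. Both notions depend only on the line $\mathbb RX$.

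Write $(\mathfrak g,X)\to(\mathfrak g_0,X_0)$ if there are linear isomorphisms $\varphi_k:\mathfrak g_0\to\mathfrak g$ with $\varphi_k(\mathbb RX_0)=\mathbb RX$ such that the pulled-back brackets converge to the bracket of $\mathfrak g_0$.

**Lemma 2.** *Let $(\mathfrak g,X)\to(\mathfrak g_0,X_0)$, with both pairs of the same kind. If $(\mathfrak g_0,X_0)$ is max-stable or min-stable, then so is $(\mathfrak g,X)$.*

*Proof.* Let $\mu_k\to\mu_0$ be the brackets on the vector space $\mathfrak g_0$, and let $K_k$ be the corresponding subspaces. They converge to $K_0$: they are either the whole space or the kernels of rank-one maps with a rank-one limit. Fix a projection $\pi:\mathfrak g_0/\mathbb RX_0\to K_0/\mathbb RX_0$. It is injective on $K_k/\mathbb RX_0$ for large $k$.

For any Lie algebra, the Ricci operator is given by an expression that is polynomial in the bracket and smooth in $q$. Let $q_0$ witness the stability of $\mu_0$. By the implicit function theorem there are $q_k\to q_0$ with $\pi\Phi_{\mu_k}(q_k)=0$, and hence $\Phi_{\mu_k}(q_k)=0$, for large $k$. By continuity, the eigenvalue of $X_0$ remains simple and extremal, and the differential remains surjective. ∎

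We use two sources of degenerations.

**Weights.** Take a basis $e_i$ containing $X$, with structure constants $c_{ij}^l$. Assign weights $d_i$ such that $c_{ij}^l=0$ whenever $d_l>d_i+d_j$. In the basis $\varepsilon^{d_i}e_i$ the constants are $\varepsilon^{d_i+d_j-d_l}c_{ij}^l$. Letting $\varepsilon\to0$ gives a degeneration that keeps exactly the constants with $d_l=d_i+d_j$.

**Automorphisms.** If automorphisms $\psi_k$ satisfy $\psi_k(\mathbb RX)\to\mathbb RX_0$, then $(\mathfrak g,X)\to(\mathfrak g,X_0)$. Take $\varphi_k=\psi_k^{-1}h_k$, where $h_k\to I$ and $h_k(\mathbb RX_0)=\psi_k(\mathbb RX)$.

To verify stability we use the following function. Let $\mathfrak g$ be nilpotent and let $e_i$ be a $q$-orthonormal basis. For a linear form $\eta$ with $\eta(X)=0$, put
$$h_\eta U=U+\eta(U)X,\qquad q_\eta=q(h_\eta\cdot,h_\eta\cdot),$$
$$N(\eta)=\sum_{i<j}\big|h_\eta[e_i-\eta(e_i)X,\ e_j-\eta(e_j)X]\big|^2.$$
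Thus $N(\eta)$ is the squared norm of the bracket with respect to $q_\eta$.

**Lemma 3.** *The vector $X$ is an eigenvector of $\operatorname{ric}_{q_\eta}$ if and only if $\eta$ is a critical point of $N$. If the Hessian of $N$ at $0$ has rank $\dim K-1$, then $d\Phi_q$ is surjective.*

*Proof.* Let $\xi=\langle Y,\cdot\rangle$ with $Y\perp X$. Differentiating and using (2),
$$dN_0(\xi)=2\sum_{i<j}\langle[e_i,e_j],X\rangle\langle[e_i,e_j],Y\rangle-2\langle\operatorname{ad}_X,\operatorname{ad}_Y\rangle=4\xi(\operatorname{ric}_qX).$$
Since $q_{\eta+\xi}=(q_\eta)_\xi$, it follows that
$$dN_\eta(\xi)=4\xi(\Phi(q_\eta))\tag{4}$$
for all $\eta$. Both claims follow. ∎

## 4. Three models

**Proposition 4.** *Let $\mathfrak g_0=\mathbb RX\oplus V$, where $V$ is an abelian ideal and $A=\operatorname{ad}_X|_V$ is nilpotent of rank at least two. Then $(\mathfrak g_0,X)$ is min-stable.*

*Proof.* Make $X$ a unit normal to $V$, and identify $\eta$ with a vector of $V$. Then
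$$N(\eta)=|A|^2+|A^t\eta|^2+|A|^2|\eta|^2-|A\eta|^2+O(|\eta|^4).$$
Since $\operatorname{rk}A\ge2$, we have $|AY|<|A||Y|$ for all nonzero $Y\in V$. So $0$ is a nondegenerate critical point. For a unit vector $Y\in V$,
$$2\operatorname{Ric}(Y,Y)=|A^tY|^2-|AY|^2>-|A|^2=2\operatorname{Ric}(X,X).$$
Now apply Lemma 3. ∎

**Proposition 5.** *Let $\mathfrak g_0=V_1\oplus V_2\oplus V_3$ be a graded Lie algebra. Suppose that $V_1$ has basis $u,v$, that $w=[u,v]$, and that $V_2=\operatorname{span}(X,w)$. If the maps*
$$B=[\cdot,X]:V_1\to V_3,\qquad D=[\cdot,w]:V_1\to V_3$$
*are both nonzero, then $(\mathfrak g_0,X)$ is max-stable.*

*Proof.* Fix $0<\delta<1/4$, and first suppose $\dim V_2=2$.

*Choice of metric.* Choose a basis $a,a'$ of $V_1$ and $\ell\in V_3^*$ with $\ell(Ba)\ell(Da)\ne0$. Declare $a,\varepsilon a'$ orthonormal, and give $V_3$ the inner product $\ell^2+\varepsilon q_3$, where $q_3$ is a fixed inner product. As $\varepsilon\to0$, the inner product of $S,T\in\operatorname{Hom}(V_1,V_3)$ tends to $\ell(Sa)\ell(Ta)$. So the angle between the lines $\mathbb RB$ and $\mathbb RD$ tends to zero. Fix $\varepsilon$ so that its tangent is at most $\delta/(1+\delta)$.

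Replace $u,v$ by an orthonormal basis, which only rescales $w$ and $D$. Multiply $X$ by a nonzero scalar so that
$$D=(1+\delta)B+R,\qquad R\perp B.$$
Then $|R|\le\delta|B|$. Rescale the inner product of $V_3$ so that $|B|^2=\delta$.

Put $y=(w-X)/\delta$. Declare $X,y$ orthonormal and the $V_i$ mutually orthogonal. The map $C=[\cdot,y]|_{V_1}$ equals $B+R/\delta$, so
$$[u,v]=X+\delta y,\qquad |B|^2=\langle B,C\rangle=\delta,\qquad|C|^2\le2\delta.\tag{5}$$

*The function $N$.* Let $\eta$ take the values $\alpha,\beta,s$ on $u,v,y$, and let $\eta|_{V_3}=\langle z,\cdot\rangle$ with $z\in V_3$. Put $p=B(\alpha v-\beta u)$. Then
$$[u-\alpha X,v-\beta X]=X+\delta y+p.$$
Since $V_2\oplus V_3$ is abelian and $V_3$ is central, we get
$$
\begin{aligned}
N={}&(1+\delta s+\langle z,p\rangle)^2+\delta^2+|p|^2\\
&+(1+|z|^2)(|B|^2+|B^tz|^2)+|C-sB|^2+|(C-sB)^tz|^2.
\end{aligned}
$$
The linear part is $2s(\delta-\langle B,C\rangle)=0$, so $X$ is a Ricci eigenvector.

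Let $\Pi$ be the orthogonal projection of $V_3$ onto $\operatorname{im}B$. The quadratic part of $N$ is
$$(\delta^2+\delta)s^2+|p+\Pi z|^2+Q(z)-|\Pi z|^2,\tag{6}$$
where $Q(z)=\delta|z|^2+|B^tz|^2+|C^tz|^2$. By (5), $\delta|z|^2\le Q(z)\le4\delta|z|^2$. Thus $Q(z)-|\Pi z|^2$ is negative definite on $\operatorname{im}B$ and positive definite on $(\operatorname{im}B)^\perp$, and so is nondegenerate.

Hence (6) is nondegenerate in $(s,p,z)\in\mathbb R\times\operatorname{im}B\times V_3$. The Hessian therefore has rank $\dim\mathfrak g_0-3+\operatorname{rk}B$. This equals $\dim K-1$, because $\operatorname{rk}\operatorname{ad}_X=\operatorname{rk}B\in\{1,2\}$.

*The eigenvalue.* As $\delta\to0$, (5) shows that the structure constants in an adapted orthonormal basis tend to those of the algebra whose only nonzero bracket is $[u,v]=X$. In that algebra $X$ has Ricci eigenvalue $1/2$, and all other eigenvalues are nonpositive. So for small $\delta$ the eigenvalue of $X$ is simple and largest. Lemma 3 gives stability.

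If $\dim V_2=1$, take $u,v,X=w$ orthonormal and orthogonal to $V_3$, with $|B|^2=\delta$. The same computation applies, with $[u,v]=X$ and with $y,s,C$ omitted. ∎

**Proposition 6.** *Let $\mathfrak g_0$ be the direct sum of an abelian algebra (possibly zero) and the five-dimensional algebra with nonzero brackets*
$$[Y,X]=P,\qquad[Y,P]=Z,\qquad[X,W]=Z.\tag{7}$$
*Then $(\mathfrak g_0,X)$ is max-stable.*

*Proof.* Consider the algebra with basis $e_1,\dots,e_n$ and nonzero brackets
$$[e_1,e_2]=e_3+e_5,\qquad[e_1,e_3]=e_5,\qquad[e_2,e_4]=e_5.$$
For any $x=e_2+\sum_{i\ge3}x_ie_i$, the vectors $(Y,X,P,W,Z)=(e_1,x,[e_1,x],e_4,e_5)$ satisfy (7), and together with $e_6,\dots,e_n$ they form a basis. So this algebra is $\mathfrak g_0$, and all these lines $\mathbb Rx$ are equivalent to $\mathbb RX$ under automorphisms depending smoothly on $x$. They form an open subset of the hyperplane $H=\{x_1=0\}$ of $\mathbb P\mathfrak g_0$.

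Let $q_t$ make $e_1,e_2,e_3,e_4+te_3,e_5,\dots,e_n$ orthonormal. The coordinate $x_1$ is the same in all these bases. By (2), $2\operatorname{ric}_{q_t}$ vanishes on $e_6,\dots,e_n$, and on the first five basis vectors it has matrix
$$
\begin{pmatrix}
-3-t^2&-t&0&1&0\\
-t&-3&-1&-t&0\\
0&-1&0&-t&1\\
1&-t&-t&-1-t^2&0\\
0&0&1&0&3+t^2
\end{pmatrix}.
$$
At $t=0$ the eigenvalues are $-2\pm\sqrt2$, $0$ and $\pm\sqrt{11}$. The largest, $\lambda=\sqrt{11}$, is simple. Its eigenvector has $x_1=x_4=0$, $x_2=1$ and $x_3=-\lambda-3$. Differentiating the first and fourth rows of the eigenvector equation at $t=0$ gives
$$(\lambda+3)\dot x_1-\dot x_4=-1,\qquad-\dot x_1+(\lambda+1)\dot x_4=\lambda+2.$$
Hence $\dot x_1=(\lambda^2+4\lambda+2)^{-1}\ne0$.

Let $\tau(q)$ be the top Ricci eigenline, for $q$ near $q_0$. We may take $X$ to span $\tau(q_0)$. The map $\tau$ is smooth and equivariant under automorphisms, so the image of $d\tau_{q_0}$ contains the tangent space of $H$. Since $\dot x_1\ne0$, it follows that $d\tau_{q_0}$ is surjective.

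Differentiating the eigenvector equation with respect to $q$ gives $d\Phi=(\lambda/2-\operatorname{ric}_{q_0})\,d\tau$, with values in $\mathfrak g_0/\mathbb RX$. The first factor is invertible on this quotient, so $d\Phi$ is surjective. ∎

## 5. Ricci-minimal vectors

*Proof of Theorem C(a).* Consider the invariant factors of $A$. Suppose none has degree above two and at most one has degree two. Since $\dim\mathfrak g/\mathbb RX\ge3$, the first is then a linear polynomial $t-c$ dividing all the others. This gives $\operatorname{rk}(A-cI)\le1$, contrary to the hypothesis. So one of the following holds.

- For some $v$, the vectors $X,v,[X,v],[X,[X,v]]$ are independent. Give them weights $1,2,3,4$, and complete them to a basis by vectors of weight $4$.
- For some $u,v$, the vectors $X,u,v,[X,u],[X,v]$ are independent. Give them weights $1,2,2,3,3$, and complete them to a basis by vectors of weight $3$.

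In each case exactly two brackets survive in the limit, both involving $X$, and the limit is as in Proposition 4. Apply Lemma 2. ∎

*Proof of Theorem B.* The operator $A$ is nilpotent, and by (N1) it has the same rank as $\operatorname{ad}_X$. If this rank is at least two, then $\dim\mathfrak g\ge4$ and Theorem C(a) applies. If the rank is zero, then $\operatorname{Ric}(X,X)\ge0$ for every metric, so $X$ is not Ricci-minimal.

Suppose the rank is one and $X$ is a unit eigenvector for the smallest eigenvalue. Let $Y$ be a unit normal to $\ker\operatorname{ad}_X$. Then $Y\perp X$, and $Y\perp\mathfrak g'$ by Lemma 1. By (2),
$$2\operatorname{Ric}(Y,Y)=-|\operatorname{ad}_Y|^2\le-|[X,Y]|^2=-|\operatorname{ad}_X|^2\le2\operatorname{Ric}(X,X).$$
Equality must hold throughout. So $\operatorname{ad}_Y$ vanishes on $X^\perp$ and has rank one, and the smallest eigenvalue is not simple.

Conversely, let $\operatorname{ad}_X$ and $\operatorname{ad}_Y$ have rank one, with $Z=[X,Y]\ne0$. By Lemma 1, $\mathfrak h=\ker\operatorname{ad}_X\cap\ker\operatorname{ad}_Y$ contains $\mathfrak g'$. Also $\mathfrak g=\mathbb RX\oplus\mathbb RY\oplus\mathfrak h$. Fix an inner product on $\mathfrak h$, and make $tX,tY$ orthonormal and orthogonal to $\mathfrak h$.

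By (2), $X$ and $Y$ are eigenvectors with eigenvalue $-\frac12t^4|Z|^2$. On $\mathfrak h$ the Ricci form is $\operatorname{Ric}_{\mathfrak h}+\frac12t^4\langle Z,\cdot\rangle^2$, which is bounded below independently of $t$. So for large $t$ the eigenvalue of $X$ is the smallest. ∎

## 6. Ricci-maximal vectors

### 6.1. Two criteria

**Lemma 7.** *Let $(\mathfrak g,X)$ be a pair of either kind, and let $r=\min(2,\operatorname{rk}\operatorname{ad}_X)$. Let $w=[u,v]$, and suppose $u,v$ are independent modulo $\operatorname{span}(X,w)$. Put $L=\operatorname{span}(u,v,X,w)$. Suppose that*

- *$[u,X]$ and $[v,X]$ span a subspace of dimension $r$ in $\mathfrak g/L$;*
- *$[u,w]$ and $[v,w]$ do not both lie in $L$.*

*Then $(\mathfrak g,X)$ is max-stable.*

*Proof.* Give weight $1$ to $u,v$, weight $2$ to $\operatorname{span}(X,w)$, and weight $3$ to a complement of $L$. The limit is as in Proposition 5, with $\operatorname{rk}B=r$. Apply Lemma 2. ∎

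**Lemma 8.** *Let $\mathfrak g$ be any real Lie algebra. If (1) holds and $S=\operatorname{span}(u,v,[u,v])$ is not a subalgebra, then $(\mathfrak g,X)$ is max-stable.*

*Proof.* Only the last hypothesis of Lemma 7 needs checking. If it fails, then $[u,w]\equiv aX$ and $[v,w]\equiv bX$ modulo $S$ for some $a,b$, and $[u,S]+[v,S]\subset L$. The Jacobi identity gives $[u,[v,w]]=[v,[u,w]]$. Hence $b[u,X]\equiv a[v,X]$ modulo $L$. By (1), $a=b=0$. So $S$ is a subalgebra, a contradiction. ∎

*Proof of Theorem C(b).* Both hypotheses of Lemma 8 are nonempty Zariski open conditions on $(u,v)$, so they can be met simultaneously. Thus $X$ is strictly Ricci-maximal. Condition (1) also makes $(A-cI)u$ and $(A-cI)v$ independent for every $c$, so part (a) applies. ∎

### 6.2. Proof of Theorem A

The implications 1 ⇒ 2 ⇒ 3 are clear.

**3 ⇒ 4.** By (3), a central eigenvector with positive eigenvalue lies in $\mathfrak g'$.

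The subspace $\mathfrak k$ is invariant under every Ricci operator. If $\mathfrak k=\mathfrak g'$, this follows from (3). If $\mathfrak k=\mathfrak a$, it follows from (3) for central vectors of $\mathfrak a$, and from Lemma 1 for the others, whose centraliser is $\mathfrak a$. Since $\mathfrak k\supset\mathfrak g'$, the Ricci form is nonpositive on $\mathfrak k^\perp$. So every eigenvector with positive eigenvalue lies in $\mathfrak k$.

**4 ⇒ 1 for central $X$.** Here $X\in\mathfrak z\cap\mathfrak g'$. The function $N$ is a nonnegative polynomial of degree at most two, so it attains its minimum. By Lemma 3, $X$ is a Ricci eigenvector for some metric. Its eigenvalue $\lambda$ is positive.

Multiply the length of $X$ by $t$, keeping $X^\perp$ and its inner product fixed. By (3), $X$ is now an eigenvector with eigenvalue $t^2\lambda$. By (2), the Ricci form on $X^\perp$ is bounded above independently of $t$. Taking $t$ large proves the claim.

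**4 ⇒ 1 for noncentral $X$.** Since $X\in\mathfrak k$, the algebra is not two-step. We show that $(\mathfrak g,X)$ is max-stable. Throughout, $w=[u,v]$.

*First suppose $\operatorname{rk}\operatorname{ad}_X=1$.* There are three cases.

**Case 1: $X=[u,v]$ for some $u,v$ with $[u,X]\ne0$.** By (N3), the vectors $u,v,X,[u,X]$ are independent, so Lemma 7 applies.

**Case 2: $\mathfrak b=\mathfrak g'+\mathbb RX$ has codimension one.** By Lemma 1, $\mathfrak b=\ker\operatorname{ad}_X$. Choose $u\notin\mathfrak b$. Then $u$ and $X$ generate $\mathfrak g$, so $\mathfrak b$ is the ideal generated by $X$. The centre of $\mathfrak b$ is an ideal of $\mathfrak g$ containing $X$, so $\mathfrak b$ is abelian.

The vector $X_0=[u,X]$ satisfies $[u,X_0]\ne0$, since otherwise $\mathfrak g$ would be two-step. So $\operatorname{ad}_{X_0}$ has rank one, and $(\mathfrak g,X_0)$ is max-stable by Case 1.

For $\varepsilon\ne0$, the map that fixes $u$ and equals $\varepsilon I+\operatorname{ad}_u$ on $\mathfrak b$ is an automorphism. It sends $X$ to $\varepsilon X+X_0$. Thus $(\mathfrak g,X)\to(\mathfrak g,X_0)$, and Lemma 2 applies.

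**Case 3: neither of the above.** We have $\dim\mathfrak g'\ge2$, since $\mathfrak g$ is not two-step. So generic $u,v$ are independent modulo $\mathfrak g'+\mathbb RX$ and satisfy
$$[u,X]\ne0,\qquad[u,w]\ne0,\qquad w\notin[X,\mathfrak g].$$
With $L$ as in Lemma 7, we have $L\cap\mathfrak g'\subset\operatorname{span}(X,w)$. As Case 1 fails, $X\notin[u,\mathfrak g]$. Hence $L\cap[u,\mathfrak g]=\mathbb Rw$.

Now $[u,X]\notin\mathbb Rw$ by the choice of $w$, and $[u,w]\notin\mathbb Rw$ by (N1). So neither lies in $L$, and Lemma 7 applies.

*Now suppose $\operatorname{rk}\operatorname{ad}_X\ge2$.* Then $\mathfrak g$ has no abelian subalgebra of codimension one. Such a subalgebra would be the ideal $\mathfrak k$, and $X\in\mathfrak k$ would force $\operatorname{rk}\operatorname{ad}_X\le1$.

For generic $u,v$, the vectors $u,v$ are independent modulo $\mathfrak g'$, the vectors $[X,u],[X,v]$ are independent, and $[u,w]\ne0$. By (N3), $\operatorname{span}(u,v,w)$ is then not a subalgebra. We will use the identity
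$$w=aX+b[X,u]+c[X,v]\quad\Longrightarrow\quad[u-cX,\ v+bX]=aX.\tag{8}$$

**Case 4: $X\in\mathfrak g'$.** By (N1), $[X,\mathfrak g]\ne\mathfrak g'$, so we may also require $w\notin[X,\mathfrak g]$. Again by (N1), $X,[X,u],[X,v]$ are independent vectors of $\mathfrak g'$.

If $w$ is outside their span, then (1) holds and Lemma 8 applies. Otherwise (8) applies with $a\ne0$, and we use Lemma 7 with the pair $u-cX$, $v+bX$. For this pair $L\cap\mathfrak g'=\mathbb RX$, so its hypotheses hold.

**Case 5: $X\notin\mathfrak g'$ and $[Y,[Y,X]]=0$ for all $Y$.** Polarisation gives $[U,[Y,X]]=-[Y,[U,X]]$. Hence
$$[X,[Y,X]]=0,\qquad2[U,[Y,X]]=[[U,Y],X].$$
So $X$ together with any set of mutually commuting vectors generates a subalgebra of step at most two. In particular, $\mathfrak g$ is not generated by $X$ and one other vector. Thus $\dim\mathfrak g/\mathfrak g'\ge3$, and we may also require $X,u,v$ to be independent modulo $\mathfrak g'$.

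If $w\in\operatorname{span}([X,u],[X,v])$, then by (8) the vectors $u,v$ lie in a subalgebra generated by $X$ and two commuting vectors. This contradicts $[u,w]\ne0$. So (1) holds and Lemma 8 applies.

In the two remaining cases, $X\notin\mathfrak g'$ and $[Y,[Y,X]]\ne0$ for some $Y$. For $\zeta\in\mathfrak g^*$, put $\omega_\zeta(U,V)=\zeta([U,V])$.

**Case 6: some $\omega_\zeta$ has rank at least four.** Consider the quadric
$$\mathcal Q=\{(\zeta,Y)\in\mathfrak g^*\times\mathfrak g:\ \zeta([X,Y])=0\}.$$
In suitable coordinates its equation is $x_1y_1+\dots+x_ky_k=0$, with $k=\operatorname{rk}\operatorname{ad}_X\ge2$. An irreducible real polynomial that changes sign generates the ideal of its real zero set [2, Theorem 4.5.1]. Hence $\mathcal Q$ is irreducible in the real Zariski topology.

Each of the following open conditions holds somewhere on $\mathcal Q$.

- **(i)** *$\zeta([Y,[Y,X]])\ne0$.* For suitable $Y$, the vectors $[Y,X]$ and $[Y,[Y,X]]$ are independent, by (N1).
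- **(ii)** *$X,Y$ are independent modulo $\mathfrak g'$.* Take $\zeta=0$.
- **(iii)** *$\zeta$ is nonzero on $\mathfrak z\cap\mathfrak g'$.* Take $Y=0$.
- **(iv)** *$\omega_\zeta(X,\cdot)$ and $\omega_\zeta(Y,\cdot)$ are independent.* For generic $\zeta$, the symplectic space $\mathfrak g/\ker\omega_\zeta$ has dimension at least four and the image of $X$ in it is nonzero. That image lies in an isotropic plane.

Choose $(\zeta,Y)\in\mathcal Q$ satisfying all four conditions, and put $P=[Y,X]$. Scale $\zeta$ so that $\zeta([Y,P])=1$. By (ii), we can add to $\zeta$ a form vanishing on $\mathfrak g'$ to arrange $\zeta(X)=\zeta(Y)=0$. This affects none of the other conditions.

The forms $\omega_\zeta(X,\cdot)$ and $\omega_\zeta(Y,\cdot)$ vanish on $\mathfrak z$. By (iii) and (iv), these two forms and $\zeta$ are independent. So there is $W$ with
$$\zeta(W)=0,\qquad\zeta([Y,W])=0,\qquad\zeta([X,W])=1.$$
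The matrix of $\omega_\zeta$ on $Y,X,W,P$ has Pfaffian $\pm1$, so these four vectors of $\ker\zeta$ are independent. Give them weights $4,5,8,9$. Complete them to a basis of $\ker\zeta$ by vectors of weight $10$, and add a vector $Z$ of weight $13$ with $\zeta(Z)=1$.

The only pairs of total weight at most $13$ are $(Y,X)$, $(Y,W)$, $(Y,P)$ and $(X,W)$. The first has total weight $9$ and bracket $P$. The second has total weight $12$, and its bracket lies in $\ker\zeta$, where all weights are at most $10$. The last two have total weight $13$, and their brackets have $Z$-component $1$. So the limit exists and has the brackets (7). Proposition 6 and Lemma 2 apply.

**Case 7: every $\omega_\zeta$ has rank at most two.** The $\omega_\zeta$ form a linear space of decomposable two-forms, so the corresponding planes in $\mathfrak g^*$ meet pairwise nontrivially. Such planes either contain a common line or lie in a common three-dimensional space. A common line $\mathbb R\alpha$ would make $\ker\alpha$ abelian, which is excluded. So they lie in a three-dimensional space, whose annihilator is central. Thus $\dim\mathfrak g/\mathfrak z\le3$.

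Choose $Y$ such that $P=[Y,X]$ is noncentral. By (N3), $X,Y,P$ form a basis modulo $\mathfrak z$, and $[X,P]$, $[Y,P]$ are central. These last two vectors are independent. Otherwise a nonzero $U\in\operatorname{span}(X,Y)$ would commute with $P$, and $\operatorname{span}(U,P)+\mathfrak z$ would be abelian of codimension one.

Hence $\mathfrak g$ is the direct sum of an abelian algebra and the free three-step nilpotent algebra on $X,Y$. For $\varepsilon\ne0$, the assignment $X\mapsto\varepsilon X+P$, $Y\mapsto Y$ therefore extends to an automorphism. So $(\mathfrak g,X)\to(\mathfrak g,P)$. Since $P\in\mathfrak g'$ and $\operatorname{rk}\operatorname{ad}_P=2$, Case 4 and Lemma 2 complete the proof. ∎

## 7. Proof of Theorem D

**Non-solvable algebras.** We verify the hypotheses of Theorem C(b) for one $X$; they then hold for generic $X$. Each hypothesis says that certain polynomials in the vectors and the bracket do not all vanish. So it suffices to verify them in the complexification, or in a degeneration of it.

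The complexification contains $\mathfrak s=\mathfrak{sl}_2(\mathbb C)$, with standard basis $e,f,h$. Choose an $\mathfrak s$-invariant complement $W$; then $\dim W\ge3$. Weights $0$ on $\mathfrak s$ and $1$ on $W$ give a degeneration to $\mathfrak s\ltimes W$, with $W$ abelian.

For a linear map $\phi:\mathfrak s\to W$ with graph $\Gamma$,
$$\dim(\Gamma+[\Gamma,\Gamma])=3+\operatorname{rk}d\phi,\qquad d\phi(a,b)=a\phi(b)-b\phi(a)-\phi([a,b]),$$
where $d\phi$ is regarded as a map $\Lambda^2\mathfrak s\to W$. We use Whitehead's lemmas: $H^1(\mathfrak s,W)=H^2(\mathfrak s,W)=0$.

For $a,b\in W$, the vectors $e+a$, $f+b$ and their bracket span a graph. If it is a subalgebra, then $d\phi=0$, so $(a,b)=(ew,fw)$ for some $w\in W$. By dimension, this fails for some $(a,b)$. So two elements generate a subalgebra of dimension at least four.

For (1) we need $\phi$ with $d\phi$ injective. Equivalently, we need an injective two-cocycle $\psi$. Put $w_1=\psi(e,f)$, $w_2=\psi(f,h)$ and $w_3=\psi(h,e)$. The cocycle condition is
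$$hw_1+ew_2+fw_3=0,$$
and we need a linearly independent solution.

If $W$ is a trivial module, any independent triple will do. Otherwise let $w_1$ be a lowest weight vector of a nontrivial irreducible summand. Choose $w_3$ of the next weight in that summand with $fw_3=-hw_1$. Since $\dim W\ge3$, either this summand or another has a highest weight vector $w_2\notin\operatorname{span}(w_1,w_3)$. This proves the first assertion.

**Simple algebras.** A real simple algebra of dimension greater than three has dimension at least six. By the above, it remains only to verify (1) for every $X\ne0$.

Let $\mathfrak l$ be a complex simple algebra of rank at least two. The lines $\mathbb CX$ for which (1) fails over $\mathbb C$ for all $u,v$ form a closed subvariety of $\mathbb P\mathfrak l$, invariant under the adjoint group. If it is nonempty, Borel's fixed point theorem shows that it contains a highest root line $\mathbb CX$.

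The highest coroot defines the contact grading $\mathfrak l=\mathfrak l_{-2}\oplus\dots\oplus\mathfrak l_2$. Here $\mathfrak l_2=\mathbb CX$, the bracket $\mathfrak l_{-1}\times\mathfrak l_{-1}\to\mathfrak l_{-2}$ is nonzero, and $\operatorname{ad}_X:\mathfrak l_{-1}\to\mathfrak l_1$ is bijective. Any $u,v\in\mathfrak l_{-1}$ with $[u,v]\ne0$ then satisfy (1), a contradiction.

So (1) can be satisfied for every nonzero $X\in\mathfrak l$. The same holds in $\mathfrak l$ regarded as a real algebra and, by Zariski density, in each real form of $\mathfrak l$.

The only remaining algebra is $\mathfrak{sl}_2(\mathbb C)$ regarded as real. For $X=e$, take $u=f$ and $v=i(f+h)$. The six vectors in (1) are
$$e,\quad f,\quad i(f+h),\quad 2if,\quad h,\quad i(h-2e),$$
which are independent over $\mathbb R$. Every nonzero $X$ is conjugate to $e$ or to $\lambda h$ with $\lambda\in\mathbb C\setminus\{0\}$. The latter is conjugate to $\lambda h+te$ for every real $t$, and these lines tend to $\mathbb Re$ as $t\to\infty$. The set of lines for which (1) can be satisfied is open and invariant under conjugation, so it contains every line. ∎
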